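\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\oOmega}{\overline{\Omega}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\p}{\partial}
\newcommand{\wH}{\widetilde{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}

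\title[Orthogonal chords in compact Finsler manifolds]
{Multiplicity of Orthogonal Geodesic Chords in Compact Finsler Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we count the orthogonal geodesic chords of a compact Finsler $N$-manifold with boundary, without assuming that it is a disk. As in the known results for disks, we suppose that no chord leaves the boundary orthogonally and returns tangentially. If the fundamental group is finite, we prove that there are infinitely many orthogonal chords unless the manifold behaves like a disk bundle in mod $2$ homology. For a reversible metric there are then at least $N-m+\ell$ geometrically distinct ones, where $m$ and $\ell$ are the top degree and the cup-length of the mod $2$ cohomology. Products of disks and closed manifolds attain this number for all values of $N$, $m$ and $\ell$. For an arbitrary fundamental group there are always two oriented chords, and a spherical boundary suffices for $N$ geometrically distinct chords in the reversible case.
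\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a smooth manifold of dimension $N\ge 2$ with a Finsler metric $F$ of class $C^3$, and let $\oOmega\subset\M$ be a compact connected domain whose boundary $\p\Omega$ is non-empty and of class $C^2$.

\begin{definition}
A \textit{Finsler geodesic chord} is a geodesic $\gamma:[a,b]\to\oOmega$ with $\gamma(a),\gamma(b)\in\p\Omega$ and $\gamma(]a,b[)\subset\Omega$. It is \textit{orthogonal at} $t\in\{a,b\}$ if $d_vF^2(\gamma(t),\dot\gamma(t))$ vanishes on $T_{\gamma(t)}\p\Omega$. When this happens at both ends, we call $\gamma$ an \textit{orthogonal Finsler geodesic chord} (OFGC).
\end{definition}

We ask how many OFGCs are forced by the topology of $\oOmega$. Lusternik and Schnirelmann \cite{LS} found $N$ of them in a convex body of $\R^N$, and Bos \cite{Bos} did the same for Riemannian disks with convex boundary; see \cite{Riede,Hayashi} for related counts. Gluck and Ziller \cite{GZ} obtained one chord in every compact Riemannian manifold with convex boundary. Non-convex domains appear in the study of brake orbits and of Seifert's conjecture (cf.\ \cite{Seifert,GGP20,CG}). They may contain no orthogonal chord at all \cite{Bos}, and the obstruction is the following kind of curve.

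\begin{definition}
An \textit{orthogonal-tangent Finsler geodesic chord} (OTFGC) is a Finsler geodesic chord $\gamma:[a,b]\to\oOmega$ which is orthogonal at $a$ and has $\dot\gamma(b)\in T_{\gamma(b)}\p\Omega$.
\end{definition}

A domain with strictly convex boundary has no OTFGC. Giamb\`o, Giannoni and Piccione \cite{GGP18} proved that a Riemannian $N$-disk without such chords has $N$ orthogonal ones. Corona \cite[Theorem 1.3]{Corona} extended this to Finsler disks, obtaining $N$ chords for reversible metrics and two chords otherwise. Here we remove the assumption that $\oOmega$ is a disk.

Homology and cohomology are singular, with $\Z_2$ coefficients unless stated otherwise. The cup-length $\cl(X)$ is the largest number of classes of positive degree in $H^*(X)$ whose product is not zero. Fix $o\in\oOmega$ and let $Y$ be the space of continuous paths in $\oOmega$ from $\p\Omega$ to $o$, that is, the homotopy fibre of the inclusion $\p\Omega\to\oOmega$. We set
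\[
m=\max\{j: H^j(\oOmega)\ne0\},\qquad
\kappa=1+\sup\{d:\wH_d(Y)\ne0\}\in\{1,2,\dots,\infty\}.
\]
If $\oOmega$ is a bundle of $k$-disks over a closed manifold, then $Y\simeq S^{k-1}$ and $\kappa=k=N-m$.

OFGCs are oriented and parametrized on $[0,1]$. If they are finitely many, we denote by $\nu$ the number of their distinct lengths; otherwise we set $\nu=\infty$. When $F$ is reversible, or when $\nu=\infty$, there are at least $\nu$ geometrically distinct OFGCs. Our main result is the following.

\begin{theorem}\label{teo:main}
Assume that $\pi_1(\oOmega)$ is finite or, more generally, that every $H_d(Y)$ is finite dimensional. Then either:
\begin{itemize}
\item there is an OTFGC
\end{itemize}
or all of the following hold:
\begin{itemize}
\item[(1)] there are OFGCs of arbitrarily large length, unless $Y$ has the homology of $S^{N-m-1}$ and the ring $H^*(\oOmega)$ satisfies Poincar\'e duality in dimension $m$;
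\item[(2)] $\nu\ge 1+\cl(\p\Omega)$;
\item[(3)] if $F$ is reversible, then $\nu\ge N-m+\cl(\oOmega)$.
\end{itemize}
\end{theorem}

For a disk, (2) and (3) are the theorem of \cite{Corona}. In Section \ref{sec:examples} we construct, for all possible values of $N$, $m$ and $\cl(\oOmega)$, a domain with exactly $N-m+\cl(\oOmega)$ geometrically distinct OFGCs. The same construction shows that the exception in (1) is needed. Statement (1) is an analogue of Serre's theorem on geodesics joining two points \cite{Serre}. It applies, for instance, to $S^N$ with three or more balls removed, $N\ge3$. It may also be compared with the theorem of Longa, Piccione and Santos \cite{LPS}, who obtain a disk bundle when \textit{every} geodesic normal to the boundary is an orthogonal chord. To our knowledge, (1) and (3) are new even for Riemannian metrics with convex boundary.

The next result needs no topological assumption.

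\begin{theorem}\label{teo:general}
For every $\oOmega$, either there is an OTFGC or all of the following hold:
\begin{itemize}
\item[(1)] if $\kappa=\infty$, then there are OFGCs of arbitrarily large length;
\item[(2)] there are at least two OFGCs;
\item[(3)] if $F$ is reversible, then $\nu\ge\kappa$; in particular, $\nu\ge N-e$ if $\oOmega$ is homotopy equivalent to a complex of dimension $e$.
\end{itemize}
\end{theorem}

It follows that the bounds known for disks depend only on the boundary.

\begin{corollary}\label{cor:sphere}
Let $\p\Omega$ be homeomorphic to $S^{N-1}$, and assume that there is no OTFGC. Then $\nu\ge2$, and $\nu\ge N$ if $F$ is reversible. Moreover, there are OFGCs of arbitrarily large length unless the algebra $H^*(\oOmega)$ is generated by one element.
\end{corollary}

Our approach is variational, and we take from \cite{GGP18,Corona} the notion of a curve that is critical with respect to inward variations. We apply it to broken geodesics, in the manner of \cite{Milnor}, and constrain only the vertices to lie in $\oOmega$. This avoids the regularity theory of the obstacle problem. The main difficulty is topological: for a general $\oOmega$ we cannot compute the cohomology of the space of paths with endpoints on $\p\Omega$. We work instead on the fibre of the midpoint map. This fibre is $Y\times Y$, and reversing the paths exchanges its factors. Every class of degree $d$ in $Y$ yields a non-zero product of $d+1$ equivariant classes in $Y\times Y$, and this product already forces $d+1$ chords. Section \ref{sec:topology} turns the same observation into a purely topological statement, which covers non-reversible metrics too.

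\section{Framework Setup and Notation}

\subsection{Geometry of $\oOmega$}
Choose $\Phi\in C^2(\M)$ with $\Omega=\{\Phi<0\}$, $\p\Omega=\{\Phi=0\}$ and $d\Phi\ne0$ on $\p\Omega$. The flow of a transverse vector field gives a collar $\p\Omega\times\,]-1,1[$ of class $C^2$. Shrinking $\M$, we assume that it is the union of $\oOmega$ and this collar. Then $\M$ deformation retracts onto $\oOmega$, and the retraction is locally Lipschitz. We fix a compact neighbourhood $\K$ of $\oOmega$ and an auxiliary smooth Riemannian metric $\bar g$ on $\M$.

\subsection{The Finsler metric}
As usual, $F$ is continuous on $T\M$ and positively homogeneous of degree one. Off the zero section it is positive and $C^3$, with $d^2_{vv}F^2$ positive definite. It is \textit{reversible} if $F(-v)=F(v)$. We use the following standard facts (cf.\ \cite{BCS}).

The Legendre map $\Le(v)=\frac12d_vF^2(v)$ is a homeomorphism $T\M\to T^*\M$, and $\Le(v)[v]=F^2(v)$. The dual norm $F^*$ is convex, and
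\begin{equation}\label{eqn:dual}
d_pF^*(\Le(v))=v/F(v),\qquad v\ne0.
\end{equation}
A vector $v$ is orthogonal to $\p\Omega$ exactly when $\Le(v)$ is a multiple of $d\Phi$. Hence there are two continuous unit normal fields $\mathbf n_\pm$, and $\pm d\Phi[\mathbf n_\pm]>0$. An OFGC $\gamma$ is determined by $\gamma(0)$, so at most two OFGCs have the same image. If $F$ is reversible, these are $\gamma(s)$ and $\gamma(1-s)$, which have the same length and differ because $\dot\gamma(1/2)\neq0$.

Let $\dist$ be the Finsler distance in $\M$. There is $\rho>0$ with the following properties. Unit speed geodesics starting in $\oOmega$ exist on $[0,\rho]$ and stay in $\K$. Any $q,q'\in\K$ with $\dist(q,q')<\rho$ are joined by a unique minimizing geodesic $\sigma:[0,1]\to\M$, which depends continuously on $(q,q')$. Near such pairs $\dist^2$ is of class $C^1$, and
\begin{equation}\label{eqn:firstvar}
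d\big(\tfrac12\dist^2\big)(q,q')[\xi,\xi']=\Le(\dot\sigma(1))[\xi']-\Le(\dot\sigma(0))[\xi].
\end{equation}

\subsection{Path spaces and the energy functional}
Let
\[
\Mf=\{x\in C^0([0,1],\M): x(0),x(1)\in\p\Omega\},
\]
let $\Cf_0\subset\Mf$ be the set of constant paths, and define $\mu:\Mf\to\M$ by $\mu(x)=x(1/2)$. For $n\ge2$ and $c>0$ we set
\begin{gather*}
Q_n=\p\Omega\times\oOmega^{\,n-1}\times\p\Omega,\qquad
\J_n(x_0,\dots,x_n)=\frac n2\sum_{i=1}^n\dist^2(x_{i-1},x_i),\\
Z_n^c=\{x\in Q_n:\J_n(x)\le c\},\qquad O_n^c=\{x\in Q_n:\J_n(x)<c+1\}.
\end{gather*}
The set $Z_n^c$ is compact and $O_n^c$ is a topological manifold with boundary. We always take $n$ so large that $\sqrt{2(c+1)/n}<\rho$. Then we identify a point of $O_n^c$ with the broken geodesic $x\in\Mf$ that has minimizing pieces and vertices $x(i/n)=x_i$. This embeds $O_n^c$ in $\Mf$, and
\[
\J_n(x)=\frac12\int_0^1F^2(x,\dot x)\,ds.
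\]
The curve $x$ stays in $\K$, but it may leave $\oOmega$ between two vertices.

\subsection{Backward parametrization and equivariant cohomology}
Let $(\mR x)(s)=x(1-s)$, and let $\Sf\subset\Mf$ be the fixed set of $\mR$. The homotopy $x(\min\{s,1-s,\tau\})$, $\tau\in[0,1/2]$, retracts $\Sf$ onto $\Cf_0$.

We also write $\mR$ for the map exchanging the factors of a product $X\times X$. For a space $X$ with an involution $\mR$, let $X_\mR=(X\times S^\infty)/\Z_2$ be the Borel construction. For an invariant pair, $H^*_\mR(X,X_0)=H^*(X_\mR,(X_0)_\mR)$ is a module over $H^*(\RP^\infty)=\Z_2[w]$. It is related to ordinary cohomology by the Gysin sequence
\begin{equation}\label{eqn:gysin}
\cdots\to H^j_\mR\to H^j\to H^j_\mR\xrightarrow{\ w\ }H^{j+1}_\mR\to H^{j+1}\to\cdots.
\end{equation}

\begin{remark}\label{rmk:filtration}
Let $X\to B$ be a Serre fibration, let $B_0\subset B$ have preimage $X_0$, and let $\mathcal H$ be the local system formed by the cohomology of the fibres. If $H^p(B,B_0;\mathcal H)=0$ for all $p>D$, then $u^{D+1}$ annihilates $H^*(X,X_0)$ for every $u\in H^1(B)$. Indeed, multiplication by $u$ raises the Serre filtration by one, and that filtration vanishes beyond $D$.
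\end{remark}

In Sections \ref{sec:critical}--\ref{sec:minimax} \textit{we assume that there is no OTFGC}. There $G$ denotes either the trivial group or $\{1,\mR\}$, the second choice being allowed only when $F$ is reversible. Accordingly, $H^*_G$ stands for $H^*$ or $H^*_\mR$.

\section{The $\V^-$-critical curves for $\J_n$}\label{sec:critical}

\begin{definition}
For $x\in Q_n$, let $\V^-(x)$ be the convex cone of those $\xi=(\xi_0,\dots,\xi_n)$, $\xi_i\in T_{x_i}\M$, such that $\xi_0$ and $\xi_n$ are tangent to $\p\Omega$ and $d\Phi[\xi_i]\le0$ whenever $x_i\in\p\Omega$. A curve $x\in Z_n^c$ is \textit{$\V^-$-critical} if $d\J_n(x)[\xi]\ge0$ for all $\xi\in\V^-(x)$.
\end{definition}

\begin{proposition}\label{prop:critical}
Let $c>0$. If $n$ is large enough, every non-constant $\V^-$-critical curve in $Z_n^c$ is an OFGC.
\end{proposition}

The absence of OTFGCs enters only through the next lemma.

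\begin{lemma}\label{lem:angle}
For every $L>0$ there is $\theta>0$ such that $d\Phi[\dot\gamma(T)]\ge\theta$ for every unit speed Finsler geodesic chord $\gamma:[0,T]\to\oOmega$ that is orthogonal at $0$ and has $T\le L$.
\end{lemma}
\begin{proof}
We always have $d\Phi[\dot\gamma(T)]\ge0$. If the lemma fails, a sequence of such chords converges in $C^1$ to a geodesic $\gamma:[0,T]\to\oOmega$ with $\dot\gamma(0)=\mathbf n_-$, $\gamma(T)\in\p\Omega$ and $d\Phi[\dot\gamma(T)]=0$. Since $d\Phi[\mathbf n_-]<0$, we have $T>0$, and there is a first time $T'\in\,]0,T]$ with $\gamma(T')\in\p\Omega$. If $T'<T$, then $T'$ is an interior maximum of $\Phi\circ\gamma$. In either case $d\Phi[\dot\gamma(T')]=0$, so $\gamma|_{[0,T']}$ is an OTFGC.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
Curves in $Z_n^c$ have length at most $L=\sqrt{2c}$, and each piece has length at most $\sqrt{2c/n}$. Take $\theta$ as in Lemma \ref{lem:angle}, and so small that $d\Phi[\mathbf n_+]\ge\theta$. By the geodesic equation there is $C>0$ with $|(\Phi\circ\gamma)''|\le C$ for unit speed geodesics in $\K$. Choose $n$ with $\sqrt{2c/n}<\theta/C$. Then every $x\in Z_n^c$ has the following property.
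\begin{itemize}
\item[$(*)$] If $t<1$, $x(t)\in\p\Omega$ and the right derivative $v$ of $x$ at $t$ is not zero, then $d\Phi[v]<\theta F(v)$.
\end{itemize}
Otherwise the next vertex, reached after a length $l\in\,]0,\theta/C[$, would satisfy $\Phi\ge\theta l-Cl^2/2>0$.

Let $p_i^-$ and $p_i^+$ be the images under $\Le$ of the left and right derivatives of $x$ at $i/n$, with $p_0^-=0$. By \eqref{eqn:firstvar},
\[
d\J_n(x)[\xi]=p_n^-[\xi_n]-\sum_{i=0}^{n-1}(p_i^+-p_i^-)[\xi_i].
\]
If $x$ is $\V^-$-critical, it follows that $p_n^-$ vanishes on $T_{x_n}\p\Omega$ and that
\[
p_i^+=p_i^-+\lambda_i\,d\Phi(x_i),\qquad 0\le i<n,
\]
where $\lambda_i\ge0$ for $i\ge1$, and $\lambda_i=0$ if $x_i\in\Omega$.

Assume that $x$ is not constant, and let $i$ be the first index with $p_i^+\ne0$. Then $p_i^-=0$, $\lambda_i\ne0$ and $x_i\in\p\Omega$. If $\lambda_i>0$, the curve leaves $x_i$ in the direction $\mathbf n_+$, against $(*)$. Thus $\lambda_i<0$, so $i=0$ and $x$ starts in the direction $\mathbf n_-$.

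Let $t\in\,]0,1]$ be the first positive time with $x(t)\in\p\Omega$. There are no breaks at vertices in $\Omega$, so $x|_{[0,t]}$ is a Finsler geodesic chord, orthogonal at $0$. Suppose that $t<1$. The left and right derivatives at $t$ correspond under $\Le$ to $p$ and $p+\lambda\,d\Phi$ with $\lambda\ge0$, where $\lambda=0$ if $t$ is not of the form $i/n$. The function $\varphi(s)=F^*(p+s\,d\Phi)$ is convex, $\varphi(0)>0$, and $\varphi'(0)\ge\theta$ by \eqref{eqn:dual} and Lemma \ref{lem:angle}. Therefore $\varphi(\lambda)>0$ and $\varphi'(\lambda)\ge\theta$. By \eqref{eqn:dual}, this contradicts $(*)$. Hence $t=1$ and $x$ is an OFGC.
\end{proof}

From now on, once $c$ is given, $n$ is taken so large that Proposition \ref{prop:critical} applies.

\section{The pseudo-gradient vector field}

\begin{proposition}\label{prop:flow}
There is a continuous $G$-equivariant semiflow $(\eta_t)_{t\ge0}$ on $Z_n^c$ such that:
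\begin{itemize}
\item[(1)] $\eta_t$ fixes the $\V^-$-critical curves, and in particular $\Cf_0$;
\item[(2)] $\J_n(\eta_tx)<\J_n(x)$ for every other $x$ and every $t>0$;
\item[(3)] for every $x$, the limit $\J_\infty(x)=\lim_{t\to\infty}\J_n(\eta_tx)$ is the energy of a $\V^-$-critical curve lying in the same path component of $\Mf$ as $x$;
\item[(4)] if $\J_\infty<a$ on a compact set $K\subset Z_n^c$, then $\J_n<a$ on $\eta_t(K)$ for large $t$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $x\in Z_n^c$ not be $\V^-$-critical, and take $\xi\in\V^-(x)$ with $d\J_n(x)[\xi]<0$. Choose a product chart of the $C^2$ manifold $\p\Omega\times\M^{n-1}\times\p\Omega$ around $x$, using $\Phi$ as a coordinate near each inner vertex that lies on $\p\Omega$. Extend $\xi$ as a constant field in this chart. In a small neighbourhood of $x$ the extension is $C^1$, satisfies $d\J_n[\xi]<0$, and belongs to $\V^-(y)$ at every $y\in Q_n$. Multiply it by a non-negative cut-off function that is supported there and positive at $x$.

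Countably many of these fields $W_j$ suffice to have, at each non-critical point of $Z_n^c$, some $d\J_n[W_j]<0$. Choose $\epsilon_j>0$ such that $\sum\epsilon_jW_j$ converges in $C^1$, and let $W$ be the average of this sum over $G$. Then $W$ vanishes at the $\V^-$-critical curves and $d\J_n[W]<0$ on the rest of $Z_n^c$. Since $W(y)$ lies in the tangent cone $\V^-(y)$ of $Q_n$, the forward flow of $W$ preserves $Q_n$, and hence the compact set $Z_n^c$. This gives (1) and (2).

An accumulation point $y$ of $\eta_tx$ satisfies $\J_n(\eta_1y)=\J_n(y)=\J_\infty(x)$, so it is $\V^-$-critical. As $\Mf$ is locally path connected, (3) follows. For (4), the open sets $\{\J_n\circ\eta_t<a\}$ increase with $t$ and cover $K$.
\end{proof}

\section{Deformation Lemmas}

\begin{definition}
Let $U,U'\subset\Mf$ be $G$-invariant. We say that $U$ \textit{deforms into} $U'$ if there is a $G$-equivariant homotopy $h:[0,1]\times U\to\Mf$ that starts at the inclusion, fixes $U\cap\Cf_0$ and ends in $U'$.
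\end{definition}

\begin{lemma}\label{lem:approx}
Let $K\subset\Mf$ be compact and $G$-invariant. There is $c>0$ such that $K$ deforms into $Z_n^c$ for all large $n$.
\end{lemma}
\begin{proof}
Uniformly close paths with the same endpoints can be joined pointwise by short $\bar g$-geodesics, and this homotopy commutes with $\mR$. The paths in $K$ are equicontinuous and lie in a compact set. So, for a fixed large $n_1$, we may replace each $x$ by the broken $\bar g$-geodesic with vertices $x(i/n_1)$. Next we apply the deformation retraction of $\M$ onto $\oOmega$. The resulting paths $y$ lie in $\oOmega$ and satisfy $\dist(y(s),y(t))\le\Lambda(t-s)$ for $s\le t$, with a common $\Lambda>0$. For large $n$, the broken $F$-geodesic with vertices $y(i/n)$ is uniformly close to $y$, and its energy is at most $c=\Lambda^2/2$.
\end{proof}

\begin{lemma}\label{lem:small}
If $\epsilon>0$ is small, then $\{x\in Z_n^c:\J_n(x)<\epsilon\}$ deforms into $\Cf_0$.
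\end{lemma}
\begin{proof}
These curves are short, so they lie in the collar. As in \cite{Corona}, push them into $\p\Omega$ along the collar, and then use $x((1-\tau)s+\tau/2)$, $\tau\in[0,1]$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Assume that the lengths of the OFGCs are bounded. Then $\Mf$ has finitely many path components, and there is $D$ such that $H_j(\Mf')=0$ for all $j>D$ and every covering space $\Mf'$ of $\Mf$.
\end{lemma}
\begin{proof}
Take $G$ trivial, and let $a>0$ exceed the energy of every OFGC. Let $K_a$ be the set of $x\in\Mf$ with values in $\K$ and $\dist(x(s),x(t))\le\sqrt{2a(t-s)}$ for $s\le t$. It is compact by the Ascoli--Arzel\`a theorem, and it contains all our broken geodesics of energy less than $a$. By Lemma \ref{lem:approx} and Propositions \ref{prop:critical} and \ref{prop:flow}, every compact subset of $\Mf$ deforms into $K_a$. By Lemma \ref{lem:approx} again, $K_a$ deforms into some fixed $Z_{n'}^{c'}\subset O_{n'}^{c'}$.

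The compact set $Z_{n'}^{c'}$ meets finitely many components of the manifold $O_{n'}^{c'}$, which proves the first claim. Lifting the homotopies, we can move any cycle of $\Mf'$ into the preimage of $O_{n'}^{c'}$. This preimage is a manifold of dimension $D=\dim Q_{n'}$.
\end{proof}

\section{The minimax principle}\label{sec:minimax}

We need the Lusternik--Schnirelmann estimate for classes that live on a fibration over $\Mf$. Let $\T\to\M$ be a Hurewicz fibration, and let $\pi:E\to\Mf$ be its pull-back under $\mu$. Since $\mu\circ\mR=\mu$, the involution acts on $E\subset\Mf\times\T$ through the first factor. We write $E_U=\pi^{-1}(U)$ and $E_0=\pi^{-1}(\Cf_0)$.

\begin{proposition}\label{prop:LS}
Let $r\ge0$, $z\in H^*_G(E,E_0)$ and $a_1,\dots,a_r\in H^*_G(E)$. Assume that the image of each $a_i$ in $H^*(E)$ vanishes on every fibre of $\pi$. If $za_1\cdots a_r\ne0$, then $\nu\ge r+1$.
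\end{proposition}

The assumption on $a_i$ always holds for $a_i=w$. If $\T=\M$, so that $E=\Mf$, it holds for all classes of positive degree.

\begin{proof}
Say that a class in $H_G^*(E,E_0)$ \textit{dies on} an invariant set $U$ if its restriction to $(E_U,E_{U\cap\Cf_0})$ is zero. A lifting function for $\T$ lifts our homotopies to equivariant homotopies in $E$. Hence a class that dies on $U'$ also dies on every set that deforms into $U'$.

The non-zero class $za_1\cdots a_r$ is detected by a singular cycle, so there is a compact invariant set on which it does not die. By Lemma \ref{lem:approx}, it does not die on $Z=Z_n^c$, for some $c$ and some $n$ as in Proposition \ref{prop:critical}.

Suppose that $\nu\le r$. Then the $\V^-$-critical values of $\J_n$ on $Z$ are $0=c_0<c_1<\dots<c_s$ with $s\le r$. The non-constant critical curves form a finite set, on which $G$ acts freely. We show by induction that $z_j=za_1\cdots a_j$ dies on an invariant open subset $U_j$ of $Z$ containing $\{\J_n\le c_j\}$. By compactness, such a set contains $\{x\in Z:\J_n(x)<c_j+\epsilon\}$ for some $\epsilon>0$.

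For $j=0$ this is Lemma \ref{lem:small}. Let $j<s$. Around the critical curves at level $c_{j+1}$ choose disjoint contractible open subsets of $O_n^c$, permuted freely by $G$, and let $V$ be their union. The ring $H^*_G(E_V)$ is a product of ordinary cohomology rings of fibres of $\pi$, so $a_{j+1}$ vanishes on $E_V$. On the compact set $\{\J_n\le c_{j+1}\}\setminus V$ we have $\J_\infty\le c_j$. By Proposition \ref{prop:flow}, this set is contained in $U=\eta_t^{-1}(U_j)$ for large $t$. The class $z_j$ dies on $U$. By the relative cup product, $z_{j+1}$ dies on $U_{j+1}=U\cup(V\cap Z)$, which completes the induction.

Finally, $Z=\eta_t^{-1}(U_s)$ for large $t$. So $z_s$ dies on $Z$, and so does its multiple $za_1\cdots a_r$, a contradiction.
\end{proof}

\section{The topology of the path space}\label{sec:topology}

The metric plays no role in this section. Let $A$ be the space of paths in $\M$ that start on $\p\Omega$. It deformation retracts onto $\p\Omega$, and the endpoint map $A\to\M$ is a fibration. Its fibre over $o$ is homotopy equivalent to $Y$, and we denote it again by $Y$. Cutting a path at its midpoint gives
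\[
\Mf=A\times_\M A\subset A\times A.
\]
Here $\mR$ exchanges the factors and $\Sf$ is the diagonal. Thus $\mu:(\Mf,\Sf)\to\M$ is a pair of fibrations with fibre $(Y\times Y,\Delta)$, where $\Delta$ always denotes a diagonal.

From now on $E$ is the pull-back of the space $\T$ of paths in $\M$ ending at $o$, projected to their starting points. Since $\T$ is contractible, the equivariant inclusions $Y\times Y\subset E$, $\Delta\subset E_\Sf$ and $E_0\subset E_\Sf$ are homotopy equivalences. Hence, for both choices of $G$,
\begin{equation}\label{eqn:fibre}
H^*_G(E,E_0)\cong H^*_G(E,E_\Sf)\cong H^*_G(Y\times Y,\Delta).
\end{equation}

\subsection{The homological dimension of $Y$}
The first lemma is a form of the classical identity $Sq^0=\mathrm{id}$. We give a geometric proof.

\begin{lemma}\label{lem:tower}
If $\wH_d(Y)\ne0$, then there is $z\in H^d_\mR(Y\times Y,\Delta)$ with $w^dz\ne0$.
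\end{lemma}
\begin{proof}
If $d=0$, take the characteristic function of the path components of $Y\times Y$ that miss $\Delta$. Let $d\ge1$ and $0\ne y\in H^d(Y)$. Regard $y$ as an element of $H^*_\mR(\Delta)=H^*(Y)[w]$, and let $\delta$ be the coboundary of the pair $(Y\times Y,\Delta)$. The image of $\delta y$ in ordinary cohomology is zero, because $\Delta$ is a retract of $Y\times Y$. By \eqref{eqn:gysin}, $\delta y=wz$ for some $z$. Then $w^dz=\delta(w^{d-1}y)$, and we must show that $w^{d-1}y$ is not the restriction of a class $u\in H^{2d-1}_\mR(Y\times Y)$.

By Thom's theorem \cite{Thom}, every mod $2$ homology class is the image of the fundamental class of a closed smooth manifold. So there are a closed $d$-manifold $X$ and a map $f:X\to Y$ with $\langle f^*y,[X]\rangle=1$. Remove from $X\times X$ an invariant open tubular neighbourhood of the diagonal, and divide by $\mR$. We obtain a compact manifold whose boundary is the projectivized tangent bundle $\mathbb P(TX)$. If $u$ existed, it would give a class on this manifold that restricts to $w^{d-1}f^*y$ on the boundary. But $w$ restricts to the generator on each fibre $\RP^{d-1}$, so this class takes the value $1$ on $[\mathbb P(TX)]$. This is impossible, since $[\mathbb P(TX)]$ bounds.
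\end{proof}

Given a connected covering $\M'\to\M$, let $\p'$ be the preimage of $\p\Omega$, and define $A'$, $\Mf'$, $\Sf'$ from the pair $(\M',\p')$ as above. Then $\Mf'$ is a covering space of $\Mf$, and the fibre of $A'\to\M'$ is still $Y$. The next lemma is a substitute for Borel's localization theorem, which does not apply directly to an infinite dimensional space.

\begin{lemma}\label{lem:nilpotent}
The class $w^{4N}$ annihilates $H^*_\mR(\Mf',\Sf')$.
\end{lemma}
\begin{proof}
If $X$ is a manifold, then $H^p_\mR(X\times X,\Delta)$ vanishes for $p>2\dim X$, with any local coefficients. Indeed, after excising a tubular neighbourhood of $\Delta$ the action is free, and we are left with the cohomology of a manifold of dimension $2\dim X$ relative to its boundary.

Consider the exact sequence
\[
H^*_\mR(A'\times A',\Sf')\to H^*_\mR(\Mf',\Sf')\to H^{*+1}_\mR(A'\times A',\Mf').
\]
The first term is $H^*_\mR(\p'\times\p',\Delta)$, so it is annihilated by $w^{2N-1}$. The space $\Mf'$ is the preimage of the diagonal under the equivariant fibration $A'\times A'\to\M'\times\M'$. By Remark \ref{rmk:filtration}, applied to the Borel constructions, the third term is annihilated by $w^{2N+1}$.
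\end{proof}

\begin{proposition}\label{prop:key}
Let $\M'$ be the universal covering of $\M$, and let $D\ge N$. If $H_j(\Mf')=0$ for all $j>D$, then $\kappa\le D+1$.
\end{proposition}
\begin{proof}
Since $\Sf'\simeq\p'$, we have $H^j(\Mf',\Sf')=0$ for $j>D$. By \eqref{eqn:gysin}, multiplication by $w$ is injective on $H^j_\mR(\Mf',\Sf')$ for all $j>D$. It is also nilpotent, by Lemma \ref{lem:nilpotent}. Therefore
\[
H^j_\mR(\Mf',\Sf')=0\qquad\text{for all }j>D,
\]
and the same holds with constant coefficients in any $\Z_2$-vector space.

Pull back the path fibration of $\M'$ under the midpoint map $\Mf'_\mR\to\M'$. As $\M'$ is simply connected, the cohomology of the fibres is a constant system. By \eqref{eqn:fibre} for $\M'$, the cohomology of the total space relative to the preimage of $\Sf'_\mR$ is $H^*_\mR(Y\times Y,\Delta)$. Remark \ref{rmk:filtration} shows that $w^{D+1}$ annihilates it. By Lemma \ref{lem:tower}, $\wH_d(Y)=0$ for $d>D$.
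\end{proof}

\subsection{The spherical case}
We call $Y$ a \textit{homology sphere} if $\wH_*(Y)$ has total dimension one. Statement (3) below follows the argument used by Spivak \cite{Spivak} for the normal fibration of a Poincar\'e complex.

\begin{lemma}\label{lem:spivak}
The following statements hold:
\begin{itemize}
\item[(1)] $\wH_*(Y)\ne0$, and $\kappa\ge N-e$ if $\oOmega$ is homotopy equivalent to a complex of dimension $e$;
\item[(2)] if $\pi_1(\oOmega)$ is finite, then every $H_d(Y)$ is finite dimensional;
\item[(3)] if every $H_d(Y)$ is finite dimensional and $\kappa<\infty$, then $Y$ is a homology sphere;
\item[(4)] if $Y$ is a homology sphere, then $H^*(\oOmega,\p\Omega)$ is a free $H^*(\oOmega)$-module on one generator of degree $\kappa$; moreover $\kappa=N-m$ and $H^*(\oOmega)$ satisfies Poincar\'e duality in dimension $m$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X\to\oOmega$ be a connected covering such that $\pi_1(X)$ acts trivially on $H_*(Y)$. Comparing the fibration with fibre $Y$ with its base, we obtain the relative Serre spectral sequence
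\begin{equation}\label{eqn:serre}
E^2_{p,q}=H_p(X)\otimes\wH_{q-1}(Y)\ \Longrightarrow\ H_{p+q}(X,\p X).
\end{equation}
If $\wH_*(Y)=0$, we may take $X=\oOmega$ and get $H_N(\oOmega,\p\Omega)=0$, which is false. Let $k\le\kappa$ be the least integer with $\wH_{k-1}(Y)\ne0$. The corner $E^2_{0,k}$ survives, so $H_k(X,\p X)\ne0$. For the universal covering, Lefschetz duality identifies this group with $H^{N-k}(\oOmega;\Z_2[\pi_1])$. Hence $N-k\le e$, and (1) follows.

For (2), let $X$ be the universal covering, which is compact. Suppose that $q$ is the least integer with $\wH_{q-1}(Y)$ infinite dimensional. Then $E^2_{0,q}$ receives finitely many differentials, all from finite dimensional spaces. So $H_q(X,\p X)$ is infinite dimensional, which is absurd.

In (3), $H_*(Y)$ is a finite set, so we can choose $X$ to be a finite covering. Let $m'$ be the top degree of $H_*(X)$. The corner $E^2_{m',\kappa}$ survives and is the top non-zero group of $H_*(X,\p X)$, namely $H_N(X,\p X)=\Z_2$. Thus $m'+\kappa=N$ and $\wH_{\kappa-1}(Y)=\Z_2$. On the other hand, $H^{N-k}(X)\cong H_k(X,\p X)\ne0$ gives $N-k\le m'$. Therefore $k=\kappa$.

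In (4) we may take $X=\oOmega$, and the cohomological version of \eqref{eqn:serre} has a single row. This gives the first claim, which is the Thom isomorphism. The other two follow from it by Lefschetz duality.
\end{proof}

\begin{lemma}\label{lem:products}
Let $Y$ be a homology sphere and $d=\kappa-1$. Then:
\begin{itemize}
\item[(1)] through the map $x\mapsto x(1)$, $H^*(\Mf,\Cf_0)$ is a free $H^*(\p\Omega)$-module on one generator of degree $d$;
\item[(2)] there is $z\in H^d_\mR(\Mf,\Cf_0)$ with $z\,w^d\mu^*\beta\ne0$ for every non-zero $\beta\in H^*(\M)$;
\item[(3)] if $\p\Omega$ has the homology of $S^{N-1}$, then $z\,w^{N-1}\ne0$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $x\mapsto x(1)$ makes $(\Mf,\Cf_0)$ a pair of fibrations over $\p\Omega$, with fibre equivalent to $(Y,\text{point})$. So (1) is again the Thom isomorphism.

For (2), set $B^*=H^*_\mR(Y\times Y,\Delta)$. The ordinary cohomology of this pair has dimension two, with generators in degrees $d$ and $2d$. By \eqref{eqn:gysin} and Lemma \ref{lem:tower}, $B^j=0$ for $j<d$ and $B^d=\Z_2$. (For $d=0$, note that $\mR$ exchanges the two components that miss $\Delta$.) The generator $z_0$ of $B^d$ lies in the lowest row of the spectral sequence of $(\Mf_\mR,\Sf_\mR)\to\M$. Hence it extends to a class $z\in H^d_\mR(\Mf,\Sf)=H^d_\mR(\Mf,\Cf_0)$.

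By Lemma \ref{lem:nilpotent}, a power of $w$ kills $z_0$, so $w$ has a non-zero kernel on $B^*$. By \eqref{eqn:gysin}, the dimensions of its kernel and cokernel add up to two. Thus the cokernel is spanned by $z_0$, and $B^*$ has a basis $z_0,wz_0,\dots,w^hz_0$, where $h\ge d$ by Lemma \ref{lem:tower}. By the Leray--Hirsch theorem, $z,wz,\dots,w^hz$ is a basis of $H^*_\mR(\Mf,\Cf_0)$ over $H^*(\M)$. This proves (2).

In (3), statement (1) says that $H^j(\Mf,\Cf_0)$ is $\Z_2$ for $j=d$ and $j=d+N-1$, and zero otherwise. The class $z$ has the lowest possible degree, so it maps onto the generator of $H^d(\Mf,\Cf_0)$. By \eqref{eqn:gysin}, $w$ is injective on $H^j_\mR(\Mf,\Cf_0)$ for $d\le j\le d+N-2$.
\end{proof}

\section{Proof of the main theorems}

Throughout this section we assume that there is no OTFGC.

\begin{proof}[Proof of Theorem \ref{teo:main}]
If the lengths of the OFGCs are unbounded, then $\nu=\infty$ and all three statements hold. Otherwise $\kappa<\infty$, by Lemma \ref{lem:bounded} and Proposition \ref{prop:key}. By Lemma \ref{lem:spivak}, $Y$ is a homology sphere of dimension $d=N-m-1$ and $H^*(\oOmega)$ satisfies Poincar\'e duality. This is (1).

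Now apply Proposition \ref{prop:LS} with $\T=\M$. With $G$ trivial, Lemma \ref{lem:products}(1) provides a non-zero product with $r=\cl(\p\Omega)$, which gives (2). If $F$ is reversible, take $G=\{1,\mR\}$ and let $\beta\ne0$ be a product of $\cl(\oOmega)$ classes of positive degree. Lemma \ref{lem:products}(2) provides a non-zero product with $r=d+\cl(\oOmega)$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:general}]
Statement (1) follows from Lemma \ref{lem:bounded} and Proposition \ref{prop:key}. For (3), let $\wH_d(Y)\ne0$. By Lemma \ref{lem:tower} and \eqref{eqn:fibre}, there is $z\in H^*_\mR(E,E_0)$ with $zw^d\ne0$. Proposition \ref{prop:LS} gives $\nu\ge d+1$. Hence $\nu\ge\kappa$, and we conclude by Lemma \ref{lem:spivak}(1).

We prove (2) with $G$ trivial. Suppose that there is at most one OFGC.

\textit{First case}: some path component $\Mf_1$ of $\Mf$ misses $\Cf_0$. Then $\mR\Mf_1$ misses $\Cf_0$ too. By Lemma \ref{lem:approx} and Propositions \ref{prop:critical} and \ref{prop:flow}, each of these components contains an OFGC, so $\mR\Mf_1=\Mf_1$. Proposition \ref{prop:LS}, with $\T=\M$ and $z$ the characteristic function of $\Mf_1$, shows that $H^j(\Mf_1)=0$ for $j>0$. Therefore $H^*_\mR(\Mf_1)=\Z_2[w]$. Since $\Mf_1$ misses $\Sf$, this module is a direct summand of $H^*_\mR(\Mf,\Sf)$, against Lemma \ref{lem:nilpotent}.

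\textit{Second case}: every path component of $\Mf$ meets $\Cf_0$. Then $\p\Omega$ is connected, so $\Mf$ is path connected. Moreover $H^0(E,E_0)=0$, so $Y$ is path connected by \eqref{eqn:fibre}. If $Y$ is a homology sphere, Theorem \ref{teo:main}(2) gives $\nu\ge2$. Otherwise there are linearly independent homogeneous classes $y_1,y_2\in H^*(Y)$ of positive degree. We use the zero-divisors $\bar y_i=y_i\times1+1\times y_i$, as in the theory of topological complexity \cite{Farber,GLO}. Their product is not zero, since it contains the terms $y_1\times y_2+y_2\times y_1$. They vanish on $\Delta$, so by \eqref{eqn:fibre} they come from classes $z_1,z_2\in H^*(E,E_0)$ with $z_1z_2\ne0$. The image of $z_2$ in $H^*(E)$ vanishes on the fibres over $\Cf_0$, and hence on all fibres, because $\Mf$ is path connected. Proposition \ref{prop:LS} gives $\nu\ge2$ again, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
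We may assume that the lengths of the OFGCs are bounded. By Lemma \ref{lem:bounded}, $\pi_0(\Mf)$ is finite. If $N\ge3$, the boundary is simply connected, so $\pi_0(\Mf)$ is in bijection with $\pi_1(\oOmega)$. If $N=2$, then $\pi_0(\Mf)$ maps onto $H_1(\oOmega,\p\Omega;\Z)$. In that case $\oOmega$ is a disk or a M\"obius band, and $Y$ is homotopy equivalent to $S^1$ or $S^0$. Hence Theorem \ref{teo:main} applies for every $N$, so $\nu\ge2$ and $Y$ is a homology sphere. If $F$ is reversible, Lemma \ref{lem:products}(3) and Proposition \ref{prop:LS} give $\nu\ge N$.

Finally, $\p\Omega$ is a sphere that bounds, so $H^j(\oOmega,\p\Omega)\to H^j(\oOmega)$ is onto for $j>0$. By Lemma \ref{lem:spivak}(4), every class of positive degree is a multiple of a single class of degree $\kappa$. This class therefore generates $H^*(\oOmega)$.
\end{proof}

\begin{remark}
Two questions remain open. If $\kappa<\infty$ and some $H_d(Y)$ is infinite dimensional, which requires an infinite fundamental group, we do not know whether there are always infinitely many OFGCs. By Lemma \ref{lem:bounded}, there are when $\pi_0(\Mf)$ is infinite. Also, our proof of Theorem \ref{teo:main}(1) relies on the involution $\mR$, and we do not know whether that statement holds with coefficients in $\Z_p$ for $p$ odd.
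\end{remark}

\section{Optimality of the estimates}\label{sec:examples}

If $m=0$, the bound of Theorem \ref{teo:main}(3) is attained by an ellipsoid with distinct axes. In all other cases $1\le\cl(\oOmega)\le m\le N-1$.

\begin{proposition}\label{prop:sharp}
Let $1\le\ell\le m\le N-1$. There are a closed connected $m$-manifold $B$ with $\cl(B)=\ell$ and a Riemannian metric on $\mathbb D^{N-m}\times B$ that has no OTFGC and exactly $N-m+\ell$ geometrically distinct OFGCs.
\end{proposition}

The first step also shows that every product of a disk and a closed manifold carries a metric with no OTFGC and finitely many OFGCs.

\begin{lemma}\label{lem:realize}
Let $B$ be a closed connected Riemannian manifold, $k\ge1$, and $f$ a smooth function on $\RP^{k-1}\times B$. The Riemannian product $\R^k\times B$ contains a domain diffeomorphic to $\mathbb D^k\times B$, with no OTFGC, whose geometrically distinct OFGCs are in bijection with the critical points of $f$.
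\end{lemma}
\begin{proof}
For $u\in\R^k\setminus\{0\}$ and $b\in B$ set $h(u,b)=|u|(1+\epsilon f([u],b))$. For small $\epsilon>0$, the map $(u,b)\mapsto(\nabla_uh(u,b),b)$ embeds $S^{k-1}\times B$ as the boundary of a domain close to $\mathbb D^k\times B$. By Euler's identity, $(u,-\nabla_bh(u,b))$ is an outer normal. Since $h$ is even in $u$, the inner normal geodesic at the point with parameter $(-u,b)$ is
\[
t\mapsto\big(-\nabla_uh(u,b)+tu,\ \beta(t)\big),\qquad\beta(0)=b,\quad\dot\beta(0)=\nabla_bh(u,b),
\]
where $\beta$ is a geodesic of $B$. For $\epsilon=0$ it first returns to the boundary at time $2$, transversally. So, for small $\epsilon$, it first returns transversally at a time $T<3$, and there is no OTFGC.

Assume that the return is orthogonal. Then the endpoint has parameter $(u,\beta(T))$, and $\dot\beta(T)=-\nabla_bh(u,\beta(T))$. With $s=|\dot\beta|$, the function $\varphi(t)=h(u,\beta(t))$ satisfies $\varphi'(0)=s^2$, $\varphi'(T)=-s^2$ and $|\varphi''|\le C\epsilon s^2$, where $C$ depends only on $f$. For small $\epsilon$ this forces $s=0$. Thus $\nabla_bh=0$ and $2\nabla_uh=Tu$, which means that $([u],b)$ is a critical point of $f$. Conversely, each critical point gives such a chord, and $\pm u$ give its two orientations.
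\end{proof}

The second step is the fusion of critical points, an idea of Takens \cite{Takens}.

\begin{lemma}\label{lem:fusion}
Let $f$ be a Morse function on a closed manifold $X$, and let all the critical points at some level lie on a smoothly embedded compact arc $I$ contained in that level. If $O$ is a small neighbourhood of $I$, then $f$ can be changed in a compact subset of $O$ into a smooth function with at most one critical point in $O$.
\end{lemma}
\begin{proof}
Let the level be $0$. The gradient lines give a continuous retraction $R$ of a slab $\{|f|\le a\}$ onto $f^{-1}(0)$, which is smooth off the preimage of the critical points. Take cut-off functions $\psi_j$ on $f^{-1}(0)$, equal to $1$ near $I$, with supports shrinking to $I$. Take cut-off functions $\chi_j$ on $\R$, equal to $1$ near $0$, with $t\chi_j'(t)\le0$ and supports shrinking to $0$. The functions $\lambda_j=1-(\chi_j\circ f)(\psi_j\circ R)\ge0$ are smooth, vanish near $I$, and satisfy $f\,d\lambda_j[\nabla f]\ge0$. We may assume that they all equal $1$ outside a compact subset of $O$.

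In a suitable chart $I$ is a segment. So there is a continuous map $\Psi:X\to X$, equal to the identity outside a compact subset of $O$, that collapses $I$ to a point $q$ and maps $X\setminus I$ diffeomorphically onto $X\setminus\{q\}$. Then $\lambda_jf=f_j\circ\Psi$ with $f_j$ smooth. Choose $\epsilon_j>0$ with sum $1$ such that $\tilde f=\sum\epsilon_jf_j$ and $\lambda=\sum\epsilon_j\lambda_j$ converge in $C^\infty$. On $O\setminus I$ we have $\tilde f\circ\Psi=\lambda f$, $\lambda>0$ and $d(\lambda f)[\nabla f]\ge\lambda|\nabla f|^2>0$. Hence $q$ is the only possible critical point of $\tilde f$ in $O$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Set $k=N-m$. By Lemma \ref{lem:realize} and Theorem \ref{teo:main}(3), it suffices to find $B$ and a function on $\RP^{k-1}\times B$ with at most $k+\ell$ critical points. If $\ell=m$, take $B=\RP^m$ and use the theorem of Takens \cite{Takens}: a closed connected manifold of dimension $N-1$ carries a smooth function with at most $N$ critical points.

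If $\ell<m$, take $B=\RP^{\ell-1}\times S^j$ with $j=m-\ell+1\ge2$. The manifold $\RP^{k-1}\times\RP^{\ell-1}$ has dimension $e=k+\ell-2$. Let $g$ be the sum of the functions $\sum_{i\ge0}i\,x_i^2/|x|^2$ on its two factors. It is a Morse function with one minimum and one maximum, and its value at each critical point is the index. Let $g':S^j\to[0,1]$ be the height function. Then $f=g+g'$ has the $k+\ell$ critical values $0,\dots,e+1$, and the two extreme ones are attained once. By Lemma \ref{lem:fusion}, it remains to join the critical points at each level $i=1,\dots,e$ by an arc in that level.

The regular part of $f^{-1}(i)$ contains a dense subset diffeomorphic to $\{i-1<g<i\}\times S^{j-1}$. If $e\ge2$, the regular levels of $g$ are connected, since each is a sphere or is obtained from one by passing critical points of index at most $e-2$. So the regular part of $f^{-1}(i)$ is a connected manifold of dimension at least $3$. In a Morse chart at each critical point, choose a short segment of the null cone through the origin. Joining these segments in general position gives the required arc. If $e=1$, the level has two critical points, joined by two cylinders $]0,1[\,\times S^{j-1}$, and we take the closure of a generating line.
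\end{proof}

\begin{remark}
The number two in Theorem \ref{teo:general}(2) is optimal in every dimension. On the unit ball of $\R^N$ consider $F(v)=|v|+\beta v^1$ with $0<\beta<1$, the metric used for $N=2$ at the end of \cite{Corona}. Its geodesics are straight lines, so there is no OTFGC. A chord from $q$ to $q'$ with unit direction $u$ is orthogonal exactly when $u+\beta e_1$ is a positive multiple of both $-q$ and $q'$. This forces $q'=-q=u=\pm e_1$. So there are exactly two OFGCs, and they have the same image.

The convention that $\nu=\infty$ when there are infinitely many OFGCs is also needed, both here and in the statement on different energies in \cite{Corona}. If $\varphi\not\equiv0$ is smooth, compactly supported in the open ball and $|d\varphi|<1$, then $|v|+d\varphi[v]$ is a non-reversible metric whose OFGCs are the diameters, all of length $2$.
\end{remark}

\end{document}
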